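\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\esc}{\operatorname{esc}}
\newcommand{\on}{\mathrm{on}}
\newcommand{\off}{\mathrm{off}}

\title{Reconfiguring colorings of planar graphs\\ with four, five or six colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_k(G)$ be the graph on the proper $k$-colorings of a graph $G$ whose edges are the recolorings of single vertices. For planar $G$, it is connected whenever $k\ge7$, and its connectivity can be tested in polynomial time when $k\le3$. We settle the remaining cases. For $k\in\{4,5,6\}$ the question is PSPACE-complete, and for $k=4$ this holds even for triangle-free planar graphs. For the same values of $k$ we construct planar graphs on $n$ vertices for which $R_k(G)$ is connected and has diameter $2^{\Omega(n)}$.
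\end{abstract}

\section{Introduction and results}

Throughout, a \emph{$k$-coloring} of a graph $G$ is a map $V(G)\to\{1,\dots,k\}$ that gives different colors to adjacent vertices. A \emph{recoloring} changes the color of one vertex and results in another $k$-coloring. The reconfiguration graph $R_k(G)$ has a vertex for each $k$-coloring and an edge for each recoloring, and $G$ is \emph{$k$-mixing} if $R_k(G)$ is connected. The name comes from the Glauber dynamics, which can reach every coloring exactly when $G$ is $k$-mixing. Background can be found in the surveys~\cite{heuvel,nishimura}.

The basic sufficient condition involves degeneracy. Recall that $G$ is \emph{$d$-degenerate} if its vertices can be deleted one by one so that each has degree at most $d$ when it is deleted.

\begin{theorem}[Dyer et al.~\cite{dyer}; see also~\cite{chj08}]\label{thm:dyer}
Every $d$-degenerate graph is $k$-mixing for all $k\ge d+2$.
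\end{theorem}

Cereceda, van den Heuvel and Johnson~\cite{chj09} proved that recognizing $3$-mixing graphs is coNP-complete in general and polynomial for planar graphs. They conjectured PSPACE-completeness for general graphs when $k\ge4$. Bousquet~\cite{bousquet} proved coNP-hardness for these $k$, by a reduction that adds universal vertices and so does not preserve planarity. Bonsma and Cereceda~\cite{bc} showed that deciding whether two \emph{given} $k$-colorings are joined by a path is PSPACE-complete for $k\ge4$, and remains so for planar graphs when $4\le k\le6$. Their graphs contain subgraphs that can never be recolored, and hence are not $k$-mixing.

By Theorem~\ref{thm:dyer}, planar graphs are $k$-mixing for $k\ge7$, and triangle-free planar graphs are $k$-mixing for $k\ge5$. Bartier et al.~\cite{girth} proved that planar graphs of girth at least five are $4$-mixing. This leaves the following gap.

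\begin{problem}\label{pbm:mixing}
How hard is it to recognize $k$-mixing planar graphs for $k\in\{4,5,6\}$, and $4$-mixing triangle-free planar graphs?
\end{problem}

A second question concerns the diameter. Dvo\v{r}\'ak and Feghali~\cite{df} showed that $R_{10}(G)$ has diameter at most $8n$ if $G$ is planar with $n$ vertices. Connected reconfiguration graphs of quadratic diameter were found by Bonamy et al.~\cite{bjlpp}. The graphs of~\cite{bc} give distances of order $2^{\Omega(\sqrt n)}$, but only inside components of a disconnected reconfiguration graph. Feghali, Johnson and Paulusma record the following as open.

\begin{problem}[\cite{fjp}; see also~\cite{bjlpp}]\label{pbm:diam}
Can $R_k(G)$ be connected and have more than quadratic diameter?
\end{problem}

We solve both problems, the second one within the class of planar graphs.

\begin{theorem}\label{thm:main}
For each $k\in\{4,5,6\}$, it is PSPACE-complete to decide whether a planar graph is $k$-mixing. For $k=4$, this holds even for triangle-free planar graphs.
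\end{theorem}

\begin{theorem}\label{thm:diam}
For each $k\in\{4,5,6\}$, there are infinitely many planar graphs $G$ such that $R_k(G)$ is connected and has diameter $2^{\Omega(n)}$, where $n=|V(G)|$. Each of them becomes $(k-2)$-degenerate when a suitable edge is deleted.
\end{theorem}

Together with the results above, Theorem~\ref{thm:main} determines the complexity of the problem on planar graphs for every number of colors and every lower bound on the girth. The bound in Theorem~\ref{thm:diam} is optimal up to the constant in the exponent, as there are at most $k^n$ colorings. Bousquet and Heinrich~\cite{bh} proved that $R_k(G)$ has diameter $O(n^{k-1})$ when $G$ is $(k-2)$-degenerate. Thus one additional edge can raise the diameter from polynomial to exponential without destroying connectivity. Our graphs are not bipartite, and we do not settle the case of bipartite planar graphs with four colors.

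\section{Outline of the proof}

We encode computations in a simple kind of constraint system. A \emph{system} consists of finitely many \emph{variables}, each with a domain of at most three values, and a set of \emph{conflicts}. A conflict is a pair $\{(v,a),(v',b)\}$, where $v$ and $v'$ are distinct variables and $a$ and $b$ lie in their respective domains. One variable $o$, the \emph{lock}, has domain $\{\off,\on\}$, and $(o,\off)$ belongs to no conflict. A \emph{state} is an assignment of values to the variables that contains no conflict. A \emph{step} leads from a state to a state by changing one variable. Let $\esc(\sigma)$ be the least number of steps from the state $\sigma$ to a state in which the lock is on, or $\infty$ if no such state can be reached.

The \emph{graph} of a system is the multigraph on its variables with an edge $vv'$ for each conflict $\{(v,a),(v',b)\}$. The system is \emph{planar} if its graph is planar and connected and has an edge. Its \emph{size} is the number of its variables and conflicts.

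\begin{lemma}\label{lem:systems}
\leavevmode
\begin{enumerate}[\rm(i)]
\item It is PSPACE-hard to decide whether $\esc(\sigma)<\infty$ for all states $\sigma$ of a given planar system.
\item For each $m\ge1$, there is a planar system of size $O(m)$ in which $\esc(\sigma)<\infty$ for all states $\sigma$, and $\esc(\sigma)\ge2^{m-1}$ for some state $\sigma$.
\end{enumerate}
\end{lemma}

The main work is to turn a system into a planar graph in which eliminating the color $k$ amounts to switching the lock.

\begin{theorem}\label{thm:elim}
Let $k\in\{4,5,6\}$. From a planar system of size $s$, one can construct in polynomial time a planar graph $G$ with $O(s)$ vertices, triangle-free if $k=4$, that has the following properties.
\begin{enumerate}[\rm(a)]
\item There is an independent set $I$ such that $G-I$ is $(k-3)$-degenerate, and an edge $e$ such that $G-e$ is $(k-2)$-degenerate.
\item If $\esc(\sigma)<\infty$ for all states $\sigma$, then every $k$-coloring of $G$ is joined in $R_k(G)$ to a $(k-1)$-coloring.
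\item For each state $\sigma$, some $k$-coloring of $G$ has distance at least $\esc(\sigma)$ in $R_k(G)$ from every $(k-1)$-coloring.
\end{enumerate}
\end{theorem}

Both results can now be derived by the argument used for ten colors in~\cite{df}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:diam}]
Let $G$ be given by Theorem~\ref{thm:elim}. By (a), $G$ has a $(k-1)$-coloring. Moreover, any two $(k-1)$-colorings lie in the same component of $R_k(G)$. Indeed, in both we can recolor $I$ with the unused color $k$, and $G-I$ is $(k-1)$-mixing by Theorem~\ref{thm:dyer}. By (b) and (c), it follows that $G$ is $k$-mixing if and only if $\esc(\sigma)<\infty$ for all $\sigma$.

Hardness now follows from Lemma~\ref{lem:systems}(i), and membership in PSPACE is a standard consequence of Savitch's theorem~\cite{heuvel}. For the systems of Lemma~\ref{lem:systems}(ii), the graph $G$ has $O(m)$ vertices, and $R_k(G)$ is connected with diameter at least $2^{m-1}$ by (c).
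\end{proof}

Let us say where the ingredients come from. The reduction to $(k-1)$-colorings above follows Dvo\v{r}\'ak and Feghali~\cite{df}. They reduce everything to the elimination of one color, and they study a coloring that resists elimination by excluding reducible configurations from it. Their reducibility arguments rest on the observation that a vertex changing its color once blocks two colors, the old one and the new one. With ten colors, discharging shows that no coloring resists. We use fewer colors, and we design the graph so that the only colorings without a reducible configuration are those that encode states. A similar observation on two colors serves here to forbid steps, through the guards of Section~\ref{sec:systems}.

The paths that represent conflicts, and the use of frozen planar graphs to impose lists, are due to Bonsma and Cereceda~\cite{bc}. Restarting a machine with a clock is a device of Gopalan et al.~\cite{gkmp}. Unfreezing a vertex by recoloring its neighbor appears in~\cite{fjp}, and identifying two neighbors of a vertex is familiar from proofs of Brooks' theorem.

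The new part is the subgraph that imposes the lists. It has to stay frozen while the lock is off, and to thaw completely when the lock is switched. It also has to thaw in every coloring in which it would impose the wrong lists. In the plane, the encoding of the system cuts this subgraph into many parts, one in each face. These parts must agree on the names of the colors and thaw together, although they are separated by vertices whose colors keep changing.

\section{Construction of the systems}\label{sec:systems}

By a \emph{planar circuit} we mean a circuit of two-input NAND gates drawn without crossings, with its inputs on a horizontal line, all edges going upwards, and the output gate on top. In an upward drawing of an arbitrary circuit, each crossing can be replaced by a planar subcircuit of constant size~\cite{goldschlager,mccoll}. Hence every circuit can be converted in polynomial time into an equivalent planar circuit, with the inputs in any prescribed order.

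Call a string in $\{0,1\}^m$ \emph{final} if its first bit is $1$. Let $\varphi:\{0,1\}^m\to\{0,1\}^m$ fix every final string, and let $\Gamma_\varphi$ be the undirected graph on $\{0,1\}^m$ that joins each $P$ to $\varphi(P)$.

\begin{lemma}\label{lem:circuit}
Let $C$ be a planar circuit with inputs $X_1,Y_1,\dots,X_m,Y_m$, in this order, that decides whether $Y\in\{X,\varphi(X)\}$. From $C$ one can construct in polynomial time a planar system of size $O(|C|+m)$ with the following properties.
\begin{enumerate}[\rm(i)]
\item If the orbit of every string under $\varphi$ contains a final string, then $\esc(\sigma)<\infty$ for all states $\sigma$.
\item For each string $P$, there is a state $\sigma$ such that $\esc(\sigma)$ is at least the distance in $\Gamma_\varphi$ from $P$ to the set of final strings.
\end{enumerate}
\end{lemma}

\begin{proof}
Besides the lock, the system has the following variables. The \emph{bits} $X_1,Y_1,\dots,X_m,Y_m$ and $\mu$ have domain $\{0,1\}$. Each bit $z$ has a \emph{guard} $\hat z$ with domain $\{0,1,*\}$. Each gate $q$ is a variable with domain $\{0,1,\bot\}$, and it has a \emph{helper} $\hat q$ with domain $\{1,2,\bot\}$. We write ``$v=a$ requires $v'\in B$'' for the conflicts $\{(v,a),(v',b)\}$ with $b\notin B$. The conflicts are as follows.
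\begin{itemize}
\item For each bit $z$ and $a\in\{0,1\}$, $\hat z=a$ requires $z=1-a$.
\item $\hat X_j=*$ requires $\mu=1$, $\hat Y_j=*$ requires $\mu=0$, and $\hat\mu=*$ requires the output gate to be $1$.
\item For a gate $q$ with predecessors $q_1$ and $q_2$, $q=0$ requires $q_1=1$ and $q_2=1$; $q=1$ requires $\hat q\in\{1,2\}$; and $\hat q=i$ requires $q_i=0$ for $i=1,2$.
\item $o=\on$ requires $\mu=0$ and $X_1=1$.
\end{itemize}

To draw the graph, start from the drawing of $C$. Put each helper just below its gate, between the two incoming edges, and let its edges follow them. Put the guards of the inputs just below the inputs, and $\mu$ below all of these. Finally, put $o$ on the far left and $\hat\mu$ on the far right. This shows that the system is planar.

In any state, every gate with a value other than $\bot$ has the value it computes on the input $(X,Y)$, by induction along the circuit. A bit $z$ can change only while $\hat z=*$, since its old and new values together exclude both $0$ and $1$ for the guard. Consequently,
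\begin{quote}
$(\star)$\quad $X_j$ can change only if $\mu=1$, $Y_j$ only if $\mu=0$, and $\mu$ only if $Y\in\{X,\varphi(X)\}$.
\end{quote}

Conversely, every change allowed by $(\star)$ can be carried out without changing other bits. First reach the \emph{rest state} for the current bits: switch the lock off, set each guard $\hat z$ to $1-z$, and set the gates to $\bot$ from top to bottom, each followed by its helper. From the rest state, $X_j$ or $Y_j$ can be changed after setting its guard to $*$. To change $\mu$, first give the gates their true values from bottom to top, preceding each gate of value $1$ by its helper, and then set $\hat\mu=*$.

Let the \emph{position} of a state be $X$ if $\mu=0$, and $Y$ if $\mu=1$. By $(\star)$, a step either preserves the position or moves it along an edge of $\Gamma_\varphi$. The position is final whenever the lock is on. The rest state with $X=Y=P$ and $\mu=0$ therefore satisfies (ii).For (i), consider a state with position $P$. We can arrange that $\mu=0$ and $X=P$: if $\mu=1$, change $X$ to $Y$ and then change $\mu$. Next we can change $Y$ to $\varphi(P)$ and change $\mu$, so that the position becomes $\varphi(P)$. Repeating this, we reach a state in which $\mu=0$ and $X$ is final, and then we switch the lock on.
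\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:systems}]
(i) Fix a deterministic polynomial-space machine for a PSPACE-complete language, and an input to it. Encode its configurations by strings of polynomial length $r$, and let $c_0$ be the initial one. Let $c^+$ be the successor of $c$, where $c^+=c$ if $c$ is halting or encodes no configuration. Consider strings $(b,c,t)$ with $b\in\{0,1\}$, $c\in\{0,1\}^r$ and $0\le t<2^r$. Let $\varphi$ fix those with $b=1$, and let
\[
\varphi(0,c,t)=\begin{cases}
(1,c,t)&\text{if $c$ is accepting,}\\
(0,c_0,0)&\text{if $c$ is not accepting and $t=2^r-1$,}\\
(0,c^+,t+1)&\text{otherwise.}
\end{cases}
\]
A circuit $C$ as in Lemma~\ref{lem:circuit} can be built in polynomial time. Every orbit contains a final string or the string $P_0=(0,c_0,0)$. If the machine accepts, it does so in fewer than $2^r$ moves, and hence every orbit contains a final string. Otherwise, the orbit of $P_0$ contains no final string. The orbits of any two strings in one component of $\Gamma_\varphi$ meet, and final strings are fixed, so in this case the component of $P_0$ contains no final string either. Lemma~\ref{lem:circuit} completes the reduction.

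(ii) Read strings as binary numbers, with the first bit most significant, and let $\varphi(P)=P+1$ for non-final $P$. Every orbit contains a final string, and the distance from $0$ to the final strings is $2^{m-1}$. The condition $Y\in\{X,\varphi(X)\}$ can be checked by a fixed finite automaton that reads the pairs $(X_j,Y_j)$ in order. Unrolling it gives an upward drawing with $O(m)$ gates and $O(m)$ crossings, and thus a planar circuit of size $O(m)$. Apply Lemma~\ref{lem:circuit}.
\end{proof}

\section{Construction of the graph}\label{sec:graph}

Fix $k\in\{4,5,6\}$. Under a $k$-coloring, a vertex is \emph{frozen} if all $k$ colors occur in its closed neighborhood, that is, if it cannot be recolored. Note that a vertex of degree $k-1$ is frozen exactly when its neighbors have distinct colors.

Let $K$ be a graph on $\{1,\dots,k-1\}$ that is a triangle if $k=4$, a path if $k=5$, and a cycle if $k=6$. The graph $F$ has a \emph{center} $w$, \emph{inner vertices} $u_1,\dots,u_{k-1}$, \emph{ports} $p_1,\dots,p_{k-1}$, and a \emph{hub} $h$. The center is adjacent to all inner vertices, and the hub to all ports. For distinct $i$ and $j$, we add the edges $u_ip_j$ and $u_jp_i$ if $ij\in E(K)$, and the edges $u_iu_j$ and $p_ip_j$ otherwise. Thus $F$ is the cube, the pentagonal antiprism or the icosahedron. In each case it is planar, $(k-1)$-regular and $(k-1)$-connected. The \emph{standard coloring} of $F$ gives the color $i$ to $u_i$ and $p_i$, and the color $k$ to $w$ and $h$. It freezes every vertex.

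For $j\in\{1,2\}$, a \emph{$j$-piece} is obtained from $F$ by deleting $j$ edges at $h$, consecutive in the drawing. The $j$ ports that lose an edge are its \emph{outputs}. When the piece is used in a larger graph, $h$ is joined to $j$ vertices outside the piece, called its \emph{inputs}. Only the outputs may receive further edges, so all other vertices of the piece have degree $k-1$.

\begin{lemma}\label{lem:piece}
Suppose that all vertices of a piece, except possibly its outputs, are frozen. Then the outputs have distinct colors, and the inputs have the same set of colors as the outputs.
\end{lemma}

\begin{proof}
As $w$ is frozen, we can rename the colors so that $w$ has color $k$ and $u_i$ has color $i$. As $u_i$ is frozen, the ports $p_j$ with $j\in N_K(i)$ have precisely the colors in $N_K(i)$. If $K$ is a triangle or a $5$-cycle, then $j$ is the only common neighbor of its two neighbors in $K$, and so $p_j$ has color $j$. If $K$ is a path, the conditions at its two ends show that $p_j$ has color $j$ for both middle vertices $j$. The conditions at the middle vertices then give the same conclusion for the ends.

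Since $k-1>2$, some port is still adjacent to $h$. This port is frozen, so $h$ has color $k$. Finally, $h$ is frozen, so the inputs have exactly the colors of the ports not adjacent to $h$.
\end{proof}

A \emph{unit} consists of a \emph{first piece} and, for each of its outputs, a further $1$-piece that has this output as its input. The inputs of the unit are those of the first piece. The outputs of the further pieces are the \emph{terminals} of the unit, and all its other vertices are \emph{sensors}. The sensors of a unit have degree $k-1$ and induce a connected graph, since $F$ is $2$-connected. Each terminal has $k-2$ neighbors in its unit, all of them sensors.

The hub and the outputs of a piece lie on a common face. Hence a unit can be drawn with its inputs on the left and its terminals on the right. A unit with one input is a \emph{copy unit}. A unit with two inputs is a \emph{crossing unit}, and with each crossing unit we also add an edge, drawn beneath it, from its lower input to its lower terminal. Lemma~\ref{lem:piece} gives the following.
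\begin{quote}
$(\star\star)$\quad Suppose all sensors of a unit are frozen. In a copy unit, the terminal has the color of the input. In a crossing unit, the two inputs have distinct colors, the upper terminal has the color of the lower input, and the lower terminal has the color of the upper input.
\end{quote}
Indeed, in a crossing unit the terminals have the two colors of the inputs, and the added edge excludes one of the two possible arrangements.

We now assemble units into \emph{rings}, which will supply vertices of prescribed colors along the boundary of a face. A \emph{request} asks for an \emph{outlet} or a \emph{stub} with a given \emph{label} from $\{1,\dots,k-1\}$.

\begin{lemma}\label{lem:ring}
For every cyclic sequence of $r\ge1$ requests, there is a graph made of $O(r)$ units and drawn in an annulus, in which all inputs are terminals, all terminals have labels, and the following hold.
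\begin{enumerate}[\rm(i)]
\item The requested outlets and stubs are distinct terminals with the requested labels. They are accessible from the outer boundary of the annulus in the requested order.
\item Outside its own unit, a stub has no neighbor, an outlet has one, and every terminal has at most two.
\item The digraph on the units, with an arc $UU'$ whenever a terminal of $U$ is an input of $U'$, is strongly connected.
\item There is a $k$-coloring in which every terminal is colored by its label, every vertex other than a stub is frozen, and the closed neighborhood of each stub misses only the color $k$.
\item For every $k$-coloring that freezes all sensors, there is a permutation $\pi$ of the colors such that every terminal with label $i$ has color $\pi(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
View the annulus as a horizontal strip with its ends glued and the outer boundary on top. Divide it into $k-1$ horizontal tracks, numbered from the top. We lay down units from left to right, so that at each moment the tracks end in $k-1$ terminals with distinct labels. Labels pass from inputs to terminals as the colors do in $(\star\star)$. We use three operations.
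\begin{itemize}
\item \emph{Copy.} Extend every track by a copy unit.
\item \emph{Swap.} Extend two neighboring tracks by a crossing unit. This exchanges their labels.
\item \emph{Fork.} Attach two copy units, one above the other, to the end of track~$2$. The lower one continues track~$2$. Add a crossing unit whose upper input is the end of track~$1$ and whose lower input is the terminal of the upper copy unit. Its lower terminal continues track~$1$. Its upper terminal, which has the label of track~$2$, is a stub.
\end{itemize}
We perform a Copy before and after each Swap and each Fork. To meet a request for an outlet, bring its label to track~$1$ by Swaps and perform two Copies. The terminal between them on track~$1$ is the outlet. To meet a request for a stub, bring its label to track~$2$ and perform a Fork. After the last request, use Swaps to reverse the order of the labels and then to restore the initial order. Let the last terminals be the inputs of the first units. This gives (i).

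Outside its unit, each terminal other than a stub is adjacent to a hub. It has at most one further outside neighbor, which is either the second hub in a Fork or the other end of the edge added with a crossing unit. Outlets have no such further neighbor. This gives (ii).

Following one label along the tracks yields a directed cycle of units. Any two of these cycles meet in a crossing unit, because of the reversal. The only units on none of the cycles are the upper copy units of Forks, and each of them has an arc from a cycle and an arc to a cycle. This gives (iii). Together with $(\star\star)$, it also shows that in the setting of (v), two terminals have the same color exactly when they have the same label. Thus (v) holds.

For (iv), give each piece the standard coloring, with $1,\dots,k-1$ permuted so that each output receives the label of the terminal that it is or that it leads to. The inputs of each piece then replace the colors that its hub has lost. Each output has lost only the color $k$, and unless it is a stub, it is adjacent to the hub of another piece. The edges added with crossing units join terminals with different labels.
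\end{proof}

Next we represent the given planar system by a graph $H$ with lists $L$. The variables become vertices, called \emph{nodes}, and their domains become their lists. For the lock we identify $\off$ with the color $k$ and $\on$ with the color $1$. For the other nodes we identify the values with colors from $\{1,2,3\}$.

Each conflict $\{(v,a),(v',b)\}$ becomes a path $vx_1\dots x_\ell v'$, called a \emph{wire}. Its lists are $L(x_i)=\{c_{i-1},c_i\}$, where $c_0,\dots,c_\ell$ is a sequence of colors such that
\begin{itemize}
\item any three consecutive terms are distinct, and
\item $c_0=a$, $c_1\notin L(v)$, $c_{\ell-1}\notin L(v')$ and $c_\ell=b$.
\end{itemize}
Let $c\in\{1,\dots,k\}$ and $i\in\{1,\dots,k-1\}$ be distinct. A \emph{$(c,i)$-segment} consists of three consecutive vertices $x,y,z$ of a wire with lists $\{c,c'\}$, $\{c',c''\}$, $\{c'',c\}$, where $c,c',c'',i$ are distinct. In every coloring from these lists,
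\begin{equation}\label{eq:segment}
\text{$x$ or $z$ has color $c$,}
\end{equation}
since the color $c'$ on $x$ forces $c''$ on $y$ and $c$ on $z$. We split $x_1\dots x_\ell$ into two subpaths, the \emph{halves} of the wire. We require each half to contain a chosen $(c,i)$-segment for every pair $(c,i)$, with all chosen segments disjoint.

Such wires exist and have bounded length. To see this, it suffices to extend a sequence ending in $p,q$, keeping any three consecutive terms distinct, to one that ends in any prescribed pair of distinct colors. We may append any color outside $\{p,q\}$. We may also append $r,r',q,p$, where $r$ and $r'$ are distinct colors outside $\{p,q\}$. Thus we can reach every pair that begins with $q$, and doing this at most twice we reach every pair.

\begin{lemma}\label{lem:wires}
Every $L$-coloring of $H$ restricts to a state on the nodes, and every state extends to an $L$-coloring. Given an $L$-coloring, every step from its state can be realized by recolorings within the lists.
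\end{lemma}

\begin{proof}
On a wire, the color $c_i$ on $x_i$ forces the color $c_{i+1}$ on $x_{i+1}$. The colorings of $x_1\dots x_\ell$ are therefore described by a threshold $t\in\{0,\dots,\ell\}$: the vertex $x_i$ has color $c_{i-1}$ if $i\le t$, and $c_i$ if $i>t$. Consecutive thresholds differ by one recoloring. The end $v$ imposes $t=0$ if it has color $a$, the end $v'$ imposes $t=\ell$ if it has color $b$, and the ends impose nothing else. This proves the first two claims.

Suppose a step gives the value $a$ to $v$. For every conflict $\{(v,a),(v',b)\}$, the node $v'$ does not have color $b$. Hence we can move the threshold of its wire to the end at $v$. After doing so for all these wires, we recolor $v$.
\end{proof}

We can now define $G$. Draw $H$ in the sphere. As $H$ is connected, every face is an open disk. For each wire, declare its first half to be \emph{served} from one side and \emph{probed} from the other, and exchange the roles of the sides for the second half. Declare each node to be served from one arbitrarily chosen angle. Put a ring into each face $f$, and join it to the boundary of $f$ as follows.
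\begin{enumerate}[(G1)]
\item Let $v$ be served from $f$. For each $i\in\{1,\dots,k-1\}\setminus L(v)$, join $v$ to an outlet with label $i$. If $k\notin L(v)$, join $v$ to a new vertex, called a \emph{cap}, that is adjacent to $k-1$ outlets with labels $1,\dots,k-1$.
\item Let $x,y,z$ be a chosen $(c,i)$-segment probed from $f$. If $c=k$, join both $x$ and $z$ to one stub with label $i$. Otherwise, join $x$ and $z$ to two outlets with label $i$, one each.
\item At the angle from which the lock is served, join it to a stub with label $2$, called the \emph{key}.
\end{enumerate}
Every outlet and every stub is used for just one of these purposes. The requests for the ring in $f$ are obtained by reading (G1)--(G3) along the boundary walk of $f$. By Lemma~\ref{lem:ring}(i), the new edges can be drawn without crossings. Hence $G$ is planar, has $O(s)$ vertices, and can be built in polynomial time. We record two immediate properties.
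\begin{enumerate}[(P1)]
\item Every terminal has at most two neighbors in $G$ outside its unit. The sensors and the key have degree $k-1$ in $G$.
\item Give each cap the label $k$. Then no neighbor of $v\in V(H)$ outside $H$ has a label in $L(v)$, and every color outside $L(v)$ is the label of a neighbor of $v$ in the face that serves $v$.
\end{enumerate}

If $k=4$, then $G$ is triangle-free. The pieces are subgraphs of the cube, and $H$ has no triangle. The neighbors of a hub, of a cap and of a stub are pairwise non-adjacent, and an outlet has no common neighbor with the vertex joined to it in (G1) or (G2). Finally, the ends of the edge added with a crossing unit have no common neighbor.

\section{Elimination phase}

We first show that $G$ becomes $(k-2)$-degenerate after a small change inside any one unit.

\begin{lemma}\label{lem:peel}
Let $w$ be the center of the first piece of a unit $U$, and let $u$ and $u'$ be non-adjacent inner vertices of this piece. Let $G'$ be obtained from $G$ by identifying $u$ and $u'$ into a vertex $u^*$. Then the vertices of $G'$ other than $u^*$ can be deleted one by one so that each has degree at most $k-2$ when it is deleted. Moreover, $G-wu$ is $(k-2)$-degenerate.
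\end{lemma}

\begin{proof}
A sensor other than $u$ and $u'$ may be deleted as soon as one of its neighbors is gone. It may be deleted at once if it is adjacent to both $u$ and $u'$. By (P1), a terminal may be deleted once its neighbors in its unit are gone.

We begin with $U$. We claim that every component of $F-\{h,u,u'\}$ contains a common neighbor of $u$ and $u'$. For $k\ge5$, this graph is connected, as $F$ is $4$-connected, and it contains $w$. For $k=4$, it has one component containing $w$, and one more consisting of the port adjacent to both $u$ and $u'$. So we can delete the center and the ports of the first piece, and its inner vertices other than $u$ and $u'$. The other sensors of $U$ are connected to these ports through sensors, and we delete them next. The terminals of $U$ are not adjacent to $u^*$, so they can be deleted too.

Any other unit can be deleted entirely once one of its inputs or terminals is gone, since its sensors induce a connected graph. By Lemma~\ref{lem:ring}(iii), once one unit of a ring is gone, the whole ring can be deleted. The caps in its face then have degree at most one and can be deleted as well.

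Suppose that this has been done in a face $f$. Let $g$ be a face whose ring is still present and that lies across a wire from $f$. One half of this wire is served from $f$ and probed from $g$. Let $x,y,z$ be its chosen $(k,1)$-segment. The vertex $y$ now has degree at most two, and after its deletion so do $x$ and $z$. Once these are deleted, the stub that was adjacent to $x$ and $z$ has degree $k-2$. We delete it, then its unit, and then the ring and the caps in $g$.

The dual of $H$ is connected, so in this way all rings and caps disappear, except for $u^*$. The remaining internal vertices of wires have degree at most two, and after their deletion the nodes are isolated.

In $G-wu$, the vertex $w$ has degree $k-2$. We delete it, then the other sensors and the terminals of $U$, and continue as before.
\end{proof}

Call a $k$-coloring of $G$ \emph{resistant} if its component of $R_k(G)$ contains no $(k-1)$-coloring. The next lemma provides our reducible configuration.

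\begin{lemma}\label{lem:reducible}
In a resistant coloring, the key and all sensors are frozen.
\end{lemma}

\begin{proof}
Suppose that one of these vertices is not frozen. Take a path from it to the center $w$ of the first piece of its unit, such that all later vertices on the path are sensors. If a frozen vertex has degree $k-1$, then recoloring any of its neighbors unfreezes it. Hence, recoloring vertices along the path where necessary, we reach a coloring in which $w$ is not frozen.

Two neighbors $u$ and $u'$ of $w$ now have the same color, so we obtain a coloring of the graph $G'$ of Lemma~\ref{lem:peel}. This graph is $(k-2)$-degenerate. It is therefore $(k-1)$-colorable, and it is $k$-mixing by Theorem~\ref{thm:dyer}. Take a sequence of recolorings in $G'$ that leads to a $(k-1)$-coloring, and replace each recoloring of $u^*$ by recolorings of $u$ and $u'$. This eliminates the color $k$ from $G$, a contradiction.
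\end{proof}

We next show that when this configuration is absent, all faces agree on the names of the colors.

\begin{lemma}\label{lem:sync}
If a $k$-coloring of $G$ freezes all sensors, then, after a permutation of the colors, every terminal and every cap is colored by its label.
\end{lemma}

\begin{proof}
For each face $f$, let $\pi_f$ be the permutation that Lemma~\ref{lem:ring}(v) gives for its ring. The caps in $f$ have color $\pi_f(k)$. By (P2), every vertex $v$ served from $f$ has a color in $\pi_f(L(v))$.

Consider a half of a wire that is served from $f$ and probed from $g$, and its chosen $(c,i)$-segment $x,y,z$. By~\eqref{eq:segment}, one of $x$ and $z$ has color $\pi_f(c)$. By (G2), both have a neighbor of color $\pi_g(i)$. Hence $\pi_g(i)\ne\pi_f(c)$ whenever $i\le k-1$ and $c\ne i$. It follows that $\pi_g(i)=\pi_f(i)$ for all $i\le k-1$, and thus $\pi_g=\pi_f$. As the dual of $H$ is connected, all the permutations coincide.
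\end{proof}

It remains to put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:elim}]
Let $G$ be the graph constructed in Section~\ref{sec:graph}.

(a) Choose $u$ and $u'$ as in Lemma~\ref{lem:peel}, which is possible since $K$ has an edge. That lemma provides the edge $e=wu$. It also gives an ordering of $G'$ that starts with $u^*$ and in which each vertex has at most $k-2$ earlier neighbors. Going through this ordering, put a vertex into $I'$ if it has no earlier neighbor in $I'$. Then $u^*\in I'$, and every vertex outside $I'$ has an earlier neighbor in $I'$. Hence $G'-I'$ is $(k-3)$-degenerate. The set $I=(I'\setminus\{u^*\})\cup\{u,u'\}$ is independent in $G$, and $G-I=G'-I'$.

(b) Suppose that $\alpha$ is a resistant coloring. By Lemma~\ref{lem:reducible}, it freezes the key and all sensors. So does every coloring in its component, since these are resistant too. By Lemma~\ref{lem:sync}, we can rename the colors so that terminals and caps are colored by their labels. This renaming does not affect which vertices are frozen. By (P2), the restriction of $\alpha$ to $H$ is now an $L$-coloring, and every recoloring of $H$ within the lists is also a recoloring of $G$.

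Let $\sigma$ be the state on the nodes. If the lock is on in $\sigma$, it can be switched off in one step. If it is off, it can eventually be switched on, since $\esc(\sigma)<\infty$. In both cases, Lemma~\ref{lem:wires} gives a sequence of recolorings of vertices of $H$ that changes the color of the lock. The key has degree $k-1$ and is adjacent to the lock, so it cannot be frozen both before and after this change. This is a contradiction.

(c) We may assume that the lock is off in $\sigma$, as otherwise $\esc(\sigma)=0$. Extend $\sigma$ to an $L$-coloring of $H$, color the rings as in Lemma~\ref{lem:ring}(iv), and give the caps the color $k$. By (P2), this is a $k$-coloring of $G$.

Consider any sequence of recolorings that starts from it. As long as no vertex outside $H$ has been recolored, (P2) shows that $H$ has an $L$-coloring. If, in addition, the lock still has color $k$, then every vertex outside $H$ is frozen. Indeed, each cap sees the colors $1,\dots,k-1$, the key sees the color $k$ on the lock, and every other stub sees the color $k$ by~\eqref{eq:segment}. The remaining vertices of the rings are frozen by Lemma~\ref{lem:ring}(iv).

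The hubs have color $k$, so a $(k-1)$-coloring can be reached only after the lock has been switched on. Until then, by Lemma~\ref{lem:wires}, each recoloring either preserves the state on the nodes or performs one step. Hence at least $\esc(\sigma)$ recolorings are needed.
\end{proof}

\end{document}
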